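\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{open}{Open Question}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\dTV}{\mathrm{d_{TV}}}
\newcommand{\dH}{\mathrm{d_{H}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\St}{\mathsf{Star}}

\title{\textbf{The influence of the seed is neither monotone nor convex\\ in the attachment exponent}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider random trees grown from a finite seed, in which a vertex of degree $d$ attracts newcomers with weight $d^\alpha$, for $\alpha\in[0,1]$. Bubeck, Eldan, Mossel and R\'acz asked whether the limiting total variation distance between the trees grown from two seeds is a monotone or a convex function of $\alpha$. We show that it is neither. For every $\alpha_0\in(0,1)$ we construct two seeds whose distance is close to $0$ at $\alpha_0$, and close to $1$ outside an arbitrarily small neighbourhood of $\alpha_0$. We also find a sharp transition in $\alpha$ for pairs of stars. Finally, we prove that the distance between two independent large uniform seeds tends to $1$, which answers a question of Bubeck, Mossel and R\'acz.
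\end{abstract}

\section{Introduction}

A randomly growing network may keep a trace of its initial state forever. For attachment trees this memory can be measured by a single number, and the present paper studies how that number depends on the attachment rule.

Trees are considered up to isomorphism, and $|S|$ is the number of vertices of $S$. Fix $\alpha\in[0,1]$ and a finite tree $S$ with $|S|\ge2$, called the \emph{seed}. Set $T^S_{|S|}=S$, and obtain $T^S_{n+1}$ by joining a new vertex to a vertex $v$ of $T^S_n$ chosen with probability proportional to $\deg(v)^\alpha$. This family of models \cite{KRL} interpolates between uniform attachment ($\alpha=0$) and linear preferential attachment ($\alpha=1$). For two seeds, let
$$\delta_\alpha(S,S')=\lim_{n\to\infty}\dTV\big(T_n^S,T_n^{S'}\big).$$
Both trees follow the same Markov rule, so the sequence is nonincreasing and $\delta_\alpha$ is a well-defined pseudo-metric.

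Bubeck, Mossel and R\'acz \cite{BMR} introduced this quantity and showed that $\delta_1$ separates seeds with at least three vertices and different degree sequences. Curien, Duquesne, Kortchemski and Manolescu \cite{CDKM} removed the condition on the degrees. The same conclusion holds for uniform attachment \cite{BEMR} and for affine attachment \cite{MM}. These theorems concern one rule at a time and do not compare different rules.

\paragraph{Dependence on the exponent.} Bubeck, Eldan, Mossel and R\'acz \cite[Sec.~4.2, Problem 4]{BEMR} ask what can be said about $\delta_\alpha(S,S')$ as a function of $\alpha$, and in particular whether it is monotone and whether it is convex. A larger exponent reinforces early differences more strongly, so one might expect an increasing function. Our main result shows that the memory of the seed can instead almost vanish at any prescribed interior exponent, and only near that exponent.

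\begin{theorem}\label{thm:notch}
Fix $\alpha_0\in(0,1)$. There are explicit seeds $S_N,S'_N$, with of order $N$ vertices, having the following property. For every $\eta>0$ there is a constant $C$ such that, for all large $N$,
$$\delta_{\alpha_0}(S_N,S_N')\le CN^{-1/5}
\qquad\text{and}\qquad
\inf_{\alpha\in[0,1],\ |\alpha-\alpha_0|\ge\eta}\delta_\alpha(S_N,S_N')\ge1-CN^{-1/5}.$$
\end{theorem}

Given $a<b<\alpha_0<c$ in $[0,1]$, the values of $\delta_\alpha(S_N,S'_N)$ at these four points tend to $1,1,0,1$. Both questions therefore have a negative answer, even locally.

\begin{corollary}
For every nondegenerate interval $I\subset[0,1]$, there are seeds $S,S'$ such that the function $\alpha\mapsto\delta_\alpha(S,S')$ is not monotone, not convex and not concave on $I$.
\end{corollary}

The seed $S'_N$ is a deterministic imitation of what $S_N$ becomes after growing for a short time with exponent $\alpha_0$. Under that rule it is essentially a later stage of the same process. Under any other rule its additional leaves are present in the wrong proportions, and this permanently changes the relative weights of the main parts of the tree.

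A different behaviour appears for the simplest seeds. Let $\St_N$ be the star with $N$ leaves.

\begin{theorem}\label{thm:stars}
For every $\gamma\in(0,1)$,
$$\lim_{N\to\infty}\delta_\alpha\big(\St_N,\St_{N+\lfloor N^{\gamma/2}\rfloor}\big)=
\begin{cases}1&\text{if }0\le\alpha<\gamma,\\ 0&\text{if }\gamma<\alpha\le1.\end{cases}$$
\end{theorem}

Here stronger preferential attachment destroys information, because the centre acquires new neighbours fast enough to conceal the number of old ones.

\paragraph{Random seeds.} It is shown in \cite{BMR} that the $\delta_1$-distance between a fixed tree and a large star tends to $1$. Section~6 of that paper asks for conditions under which two sequences of seeds have this property, and specifically whether it holds for independent uniform trees. We give a quantitative sufficient condition (Proposition~\ref{prop:profile}), which yields a positive answer for every exponent.

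\begin{theorem}\label{thm:uniform}
Let $U_k,U'_k$ be the shapes of two independent uniform labelled trees with $k$ vertices. For every $\alpha\in[0,1]$, we have $\E[\delta_\alpha(U_k,U'_k)]\to1$ as $k\to\infty$.
\end{theorem}

Our lower bounds use the method of \cite{CDKM}, in which seeds are separated by observables that are martingales bounded in $\mathbb L^2$. As in \cite{BEMR}, the observables measure how the edges split the tree. The particular martingale that we use is the classical reproductive value martingale of a general branching process \cite{JN}; see \cite{RTV} for the branching process description of nonlinear attachment. Theorems~\ref{thm:notch} and~\ref{thm:stars} also require upper bounds on $\delta_\alpha$, which we obtain by estimating the cost of a local modification of the seed.

\paragraph{Outline.} Section~\ref{sec:sep} establishes the lower bound and Theorem~\ref{thm:uniform}. Section~\ref{sec:hide} contains the upper bounds. They are combined in Section~\ref{sec:notch} to prove Theorem~\ref{thm:notch}, and stars are treated in Section~\ref{sec:stars}. We close with some comments and open questions.

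\section{Separating two seeds}\label{sec:sep}

\subsection{Weights and profiles}

Fix $\alpha\in[0,1]$. For $d\ge1$ set
$$\varphi(d)=\sum_{j\ge d}\ \prod_{i=d}^{j}\frac{i^\alpha}{i^\alpha+\lambda},$$
where $\lambda=\lambda(\alpha)$ is chosen so that $\varphi(1)=1$. We also write $J(d)=1+\varphi(d+1)-\varphi(d)$.

\begin{lemma}\label{lem:weights}
There is a unique such $\lambda$, and it lies in $[1,2]$. For every $d\ge1$,
\begin{equation}\label{eq:J}
J(d)=\lambda\,\varphi(d)\,d^{-\alpha}\in[1,5]\qquad\text{and}\qquad 1\le\varphi(d)\le\tfrac52\,d^\alpha .
\end{equation}
In particular $\varphi$ is nondecreasing. If $\alpha=0$ then $\varphi\equiv1$. As $\alpha\to1$, we have $\varphi(2)\to2$ and $\varphi(3)\to3$.
\end{lemma}

\begin{proof}
The series defining $\varphi(1)$ is nondecreasing in $\alpha$. For $\lambda>1$ it equals $1/\lambda$ when $\alpha=0$ and $1/(\lambda-1)$ when $\alpha=1$. It is therefore continuous and strictly decreasing in $\lambda\in(1,\infty)$, at most $1$ at $\lambda=2$, and at least $1$ in the limit $\lambda\downarrow1$. This gives existence and uniqueness.

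The identity in \eqref{eq:J} is a rearrangement of $\varphi(d)=\frac{d^\alpha}{d^\alpha+\lambda}(1+\varphi(d+1))$. It implies that $\varphi(2)=\lambda$ and $\varphi(3)=\lambda-1+\lambda^22^{-\alpha}$.

Let $(D_t)$ be the pure birth process started from $d$ which leaves state $i$ at rate $i^\alpha$, and let $\tau_1,\tau_2,\dots$ be its jump times. Then
\begin{equation}\label{eq:rep}
\varphi(d)=\E\sum_{j\ge1}e^{-\lambda\tau_j}=\int_0^\infty e^{-\lambda t}\,\E[D_t^\alpha]\,dt .
\end{equation}
Since $D_t\ge d$, we get $\varphi(d)\ge d^\alpha/\lambda$. Hence $J\ge1$ and $\varphi\ge1$. Taking $d=2$ gives $\lambda\ge2^{\alpha/2}\ge\alpha+2/5$. Moreover $\E[D_t^\alpha]\le(\E D_t)^\alpha\le d^\alpha e^{\alpha t}$, so $\varphi(d)\le d^\alpha/(\lambda-\alpha)$. The upper bounds in \eqref{eq:J} follow.

When $\alpha=0$ we have $\lambda=1$ and $\varphi\equiv1$. Finally, let $\lambda'<2$. At $(\alpha,\lambda)=(1,\lambda')$ some partial sum of the series for $\varphi(1)$ exceeds $1$, and this remains true for $\alpha$ close to $1$. Thus $\lambda(\alpha)\to2$ as $\alpha\to1$, which gives the last assertion.
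\end{proof}

The \emph{weight} of a set $A$ of vertices of a tree $T$ is $\Phi(A)=\sum_{v\in A}\varphi(\deg_Tv)$. Attaching a leaf to a vertex of degree $d$ increases the total weight by $J(d)$. The \emph{profile} of $T$ is the finite set
$$\Pi_\alpha(T)=\{0,1\}\cup\big\{\Phi(A)/\Phi(T):\ A\text{ is a component of }T\text{ minus an edge}\big\},$$
which is symmetric about $1/2$. Write $\dH$ for the Hausdorff distance between subsets of $[0,1]$.

\begin{proposition}\label{prop:profile}
There is a universal constant $C$ such that, for all $\alpha\in[0,1]$ and all seeds $S,S'$ with at least $k$ vertices and with different profiles,
$$\delta_\alpha(S,S')\ \ge\ 1-\frac{C}{k\cdot\dH\big(\Pi_\alpha(S),\Pi_\alpha(S')\big)^2}.$$
\end{proposition}

We first deduce Theorem~\ref{thm:uniform}, and then prove the proposition in the next two subsections.

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
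Let $u_\alpha(T)$ be the distance from $1/2$ to $\Pi_\alpha(T)$. This is a $1$-Lipschitz function of the profile. The number $k(1/2-u_0(U_k))$ is the size of the largest component left when a centroid is removed from $U_k$. We use the known fact that this size, divided by $k$, converges in distribution to a law without atoms. The limit is the largest coordinate of a vector with density proportional to $(x_1x_2x_3)^{-3/2}$ on $\{x\in(0,1/2)^3:x_1+x_2+x_3=1\}$; see \cite{MeM} and \cite[Theorem 4]{Ald}.

Realize $U_k$ as a Galton--Watson tree with Poisson$(1)$ offspring conditioned to have $k$ vertices. In depth-first order its offspring numbers are i.i.d.\ variables $\chi_1,\dots,\chi_k$, conditioned on an event whose probability is of order $k^{-3/2}$. By \eqref{eq:J}, $\varphi(1+\chi_1)$ has exponential moments. Fix $x>0$. Cram\'er's bound and a union bound show that, outside an event of exponentially small probability,
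$$\Big|\sum_{i\in I}\varphi(1+\chi_i)-|I|\,\E\varphi(1+\chi_1)\Big|\le xk\quad\text{for every interval }I\subset\{1,\dots,k\}.$$
This remains true after conditioning. One side of each edge is such an interval, and the missing parent of the root changes the weight by at most $4$. Hence $\dH(\Pi_\alpha(U_k),\Pi_0(U_k))\to0$ in probability.

It follows that $u_\alpha(U_k)$ has a limit law without atoms. By independence, $|u_\alpha(U_k)-u_\alpha(U'_k)|\ge k^{-1/4}$ with probability tending to $1$. On this event Proposition~\ref{prop:profile} gives $\delta_\alpha(U_k,U_k')\ge1-Ck^{-1/2}$.
\end{proof}

\subsection{Martingales in continuous time}

Let $(X_t)_{t\ge0}=(X^S_t)_{t\ge0}$ be the process started from $S$ in which each vertex of degree $d$ receives a new neighbour at rate $d^\alpha$. Its jump chain is $(T_n^S)$. The total rate is at most $2|X_t|$, so the size is dominated by a Yule process and has finite moments of all orders.

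The \emph{cluster} of a vertex $v\in S$ is its component in $X_t$ after the edges of $S$ are deleted. The clusters of the seed vertices evolve independently. The cluster of a vertex $u$ born at time $s_u>0$ consists of $u$ and its descendants. After time $s_u$ it evolves like the cluster of a leaf of the seed, independently of the past. Let $Y_v(t)$ be the weight of the cluster of $v$, with degrees taken in $X_t$.

\begin{lemma}\label{lem:mart}
For $v\in S$, the process $e^{-\lambda t}Y_v(t)$ is a martingale with variance at most $5Y_v(0)$. The total birth rate in the cluster is at most $\lambda Y_v(t)$. Furthermore,
\begin{equation}\label{eq:new}
\E\sum_{u\notin S}\ \sup_{t\ge s_u}\big(e^{-\lambda t}Y_u(t)\big)^2\le24\,\Phi(S).
\end{equation}
\end{lemma}

\begin{proof}
A vertex of degree $d$ in the cluster makes $Y_v$ jump by $J(d)$ at rate $d^\alpha$. By \eqref{eq:J},
$$d^\alpha J(d)=\lambda\varphi(d),\qquad d^\alpha J(d)^2\le5\lambda\varphi(d),\qquad d^\alpha\le\lambda\varphi(d).$$
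The first relation gives the martingale property and the third bounds the birth rate. By the second, the variance is at most $\int_0^\infty5\lambda e^{-2\lambda t}\,\E Y_v(t)\,dt=5Y_v(0)$.

For a new vertex $u$, the martingale $e^{-\lambda(t-s_u)}Y_u(t)$ starts from $1$ and has second moment at most $6$. By Doob's inequality, the left side of \eqref{eq:new} is at most
$$24\,\E\sum_{u\notin S}e^{-2\lambda s_u}\le24\int_0^\infty e^{-2\lambda s}\,\lambda e^{\lambda s}\Phi(S)\,ds=24\,\Phi(S).\qedhere$$
\end{proof}

\subsection{Stability of the profile}

\begin{proof}[Proof of Proposition~\ref{prop:profile}]
List the vertices of $S$ in depth-first order $v_1,v_2,\dots$, and set
$$M(t)=\max_j\Big|\sum_{i\le j}\big(e^{-\lambda t}Y_{v_i}(t)-Y_{v_i}(0)\big)\Big|,\qquad
G=\sup_{u\notin S}\ \sup_{t\ge s_u}e^{-\lambda t}Y_u(t).$$
For fixed $t$ the summands are independent and centred, so Doob's inequality in $j$ gives $\E M(t)^2\le20\Phi(S)$. As a function of $t$, $M$ is a submartingale, so $\E\sup_tM(t)^2\le80\Phi(S)$. Also $\E G^2\le24\Phi(S)$ by \eqref{eq:new}. Since $\Phi(S)\ge|S|$, for $x\in(0,1]$ the event
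$$\Big\{\sup_tM(t)\le x\Phi(S)/8\quad\text{and}\quad G\le x\Phi(S)/2\Big\}$$
has probability at least $1-C/(x^2|S|)$. We work on this event.

One side of each edge of $S$ is an interval in the depth-first order, and in $X_t$ this side is the union of the corresponding clusters. Its relative weight therefore differs from its initial value by at most $3M(t)/(\Phi(S)-M(t))\le x$. Any other edge of $X_t$ cuts off the cluster of a new vertex, whose relative weight is at most $G/(\Phi(S)-M(t))\le x$. Thus $\dH(\Pi_\alpha(X_t),\Pi_\alpha(S))\le x$ for all $t$ simultaneously. In particular, for every $n\ge|S|$,
$$\P\Big(\dH\big(\Pi_\alpha(T_n^S),\Pi_\alpha(S)\big)>x\Big)\le\frac C{x^2|S|}.$$
Apply this to both seeds, with $x$ equal to one third of the distance between their profiles. The sets of trees whose profile is within $x$ of $\Pi_\alpha(S)$ and of $\Pi_\alpha(S')$ are disjoint, and the result follows.
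\end{proof}

\section{Hiding a modification of the seed}\label{sec:hide}

A \emph{branch} at a vertex $w$ is a component of the tree with $w$ removed, rooted at the neighbour of $w$. Degrees in a branch include the edge to $w$. The next proposition describes two situations in which a change in the seed is hard to detect.

\begin{proposition}\label{prop:hide}
There is a universal constant $C$ such that the following holds for all $\alpha\in[0,1]$.
\begin{enumerate}
\item[(i)] If $S'$ is obtained from $S$ by attaching a leaf to a vertex of degree $d$, then $\delta_\alpha(S,S')\le Cd^{-\alpha/2}$.
\item[(ii)] Suppose that some vertex of $S$ has $m$ branches isomorphic to a rooted tree $g$ with $|g|\le3$. If $S'$ is obtained by letting one of these branches grow by one or two vertices, then $\delta_\alpha(S,S')\le Cm^{-1/2}$.
\end{enumerate}
\end{proposition}

\subsection{Comparison in continuous time}

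\begin{lemma}\label{lem:compare}
For all seeds $S,S'$ and all $\eps>0$,
$$\delta_\alpha(S,S')\le\dTV\big(X_1^S,X_1^{S'}\big)\qquad\text{and}\qquad\delta_\alpha(S,S')\le\E\big[\delta_\alpha(X^S_\eps,S')\big].$$
\end{lemma}

\begin{proof}
Couple the unlabelled trees at time $1$ optimally. If they agree, let them evolve identically afterwards, so that the jump chains agree at all large sizes. This proves the first bound. For the second, the Markov property and the convexity of total variation give
$$\dTV(T_n^S,T_n^{S'})\le\P(|X^S_\eps|>n)+\E\Big[\mathbf 1_{\{|X_\eps^S|\le n\}}\,\dTV\big(T_n^{X^S_\eps},T_n^{S'}\big)\Big],$$
where the distance inside the expectation is taken conditionally on $X_\eps^S$. Now let $n\to\infty$.
\end{proof}

We also use the standard likelihood ratio for jump processes. Consider a cluster or a branch, with total birth rate $R_s$ at time $s$. Multiplying all rates by $\theta\in(0,1]$ produces at time $1$ the law that the original process has at time $\theta$. On paths on $[0,1]$ with $\nu$ jumps, the density of the slowed process with respect to the original one is
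\begin{equation}\label{eq:LR}
\theta^{\nu}\exp\Big((1-\theta)\int_0^1R_s\,ds\Big).
\end{equation}

\subsection{The two estimates}

\begin{proof}[Proof of Proposition~\ref{prop:hide}]
(i) Let $v$ be the vertex of degree $d$. Regard the additional leaf as part of the cluster of $v$. The other clusters are independent of this one and have the same law under both seeds. Let $P_t$ and $Q_t$ be the laws at time $t$ of the cluster of $v$, as a rooted unlabelled tree, under $S$ and $S'$. By Lemma~\ref{lem:compare}, it suffices to bound $\dTV(P_1,Q_1)$.

The cluster under $S'$ starts with weight $\varphi(d+1)+1\le6d^\alpha$. By Lemma~\ref{lem:mart}, its expected birth rate is at most $Cd^\alpha$ up to time $1$. By \eqref{eq:LR}, the relative entropy of the slowed process with respect to the original one is
$$(\theta\log\theta+1-\theta)\int_0^1\E[R_{\theta s}]\,ds\le C(1-\theta)^2d^\alpha .$$
Pinsker's inequality gives $\dTV(Q_\theta,Q_1)\le C(1-\theta)d^{\alpha/2}$.

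Under $S$, the first birth in the cluster occurs at an exponential time $\tau$ of rate $d^\alpha$. It turns the cluster into the initial cluster of $S'$. So, given $\tau<1$, the law at time $1$ is $Q_{1-\tau}$. Bounding the distance by $1\le\tau d^{\alpha/2}$ when $\tau\ge1$, we obtain
$$\dTV(P_1,Q_1)\le Cd^{\alpha/2}\,\E[\tau]=Cd^{-\alpha/2}.$$

(ii) Let $g'$ be the enlarged branch and let $j=|g'|-|g|\in\{1,2\}$. Now let $P_t$ and $Q_t$ be the laws of a branch started from $g$ and from $g'$. There is a sequence of $j$ births leading from $g$ to $g'$, each with rate at least $1$, and along this sequence the total rate is at most $10$. So the time at which a branch started from $g$ enters the state $g'$ has a density at least $e^{-10}s^{j-1}$ on $[0,1]$.

Let $y$ be a rooted tree with $\nu=|y|-|g'|\ge0$. By \eqref{eq:LR} we have $Q_\theta(y)\ge\theta^\nu Q_1(y)$. Therefore
$$P_1(y)\ge e^{-10}\,Q_1(y)\int_0^1s^{j-1}(1-s)^\nu\,ds\ge e^{-10}\,|y|^{-2}\,Q_1(y).$$
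The likelihood ratio $\rho=Q_1/P_1$ thus satisfies $\E_{P_1}[\rho^2]=\E_{Q_1}[\rho]\le e^{10}\,\E_{Q_1}[|y|^2]\le C$.

The $m$ branches evolve independently of each other and of the rest of the tree, and the rest has the same law under both seeds. The unlabelled tree does not record the order of these branches. We may therefore place the enlarged branch at a uniform position among them. Their joint law under $S'$ then has density $\frac1m\sum_{i\le m}\rho(y_i)$ with respect to $P_1^{\otimes m}$. This density has mean $1$ and variance at most $C/m$, so the total variation distance is at most $Cm^{-1/2}$. Lemma~\ref{lem:compare} completes the proof.
\end{proof}

\section{Seeds confused by a single exponent}\label{sec:notch}

In this section we prove Theorem~\ref{thm:notch}. We fix $\alpha_0\in(0,1)$, assume that $N$ is large, and set
$$\eps=N^{-2/5}.$$
Constants may depend on $\alpha_0$ and $\eta$, but not on $\alpha$ or $N$.

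\subsection{Construction of the seeds}

For $i\in\{1,2,3\}$, let $g_i$ be the branch made of a top vertex carrying $i-1$ leaves. Its top vertex has degree $i$. The seed $S_N$ has three \emph{hubs} $h_1,h_2,h_3$, joined by the edges $h_1h_3$ and $h_2h_3$. Each hub $h_i$ carries two groups of branches: $N$ single leaves, and $N$ copies of $g_i$. Let $A_i$ denote the \emph{arm} formed by $h_i$ and these $2N$ branches.

A \emph{move} is one of the following ways of adding a vertex to one of these branches. We list each with its rate per branch under the exponent $\alpha_0$.
\begin{itemize}
\item Attach a leaf to a branch in the first group at $h_i$ (rate $1$).
\item Attach a leaf to the top vertex of a branch in the second group at $h_i$ (rate $i^{\alpha_0}$).
\item For $i\ge2$, attach a leaf to a non-top vertex of such a branch (rate $i-1$).
\end{itemize}
There are eight moves in all, and we write $\rho_a$ for the rate of move $a$. Given nonnegative integer vectors $K=(K_a)$ and $m=(m_1,m_2,m_3)$ with $\sum_aK_a\le N/2$, define the tree $S(K,m)$ as follows. Apply each move $a$ to $K_a$ branches, using each branch at most once, and attach $m_i$ new leaves to $h_i$. The second seed is
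$$S'_N=S(K^*,m^*),\qquad K^*_a=\lfloor\eps N\rho_a\rfloor,\qquad m_i^*=\lfloor\eps(2N)^{\alpha_0}\rfloor .$$

\subsection{The exponent $\alpha_0$}

Here $\alpha=\alpha_0$. Run the process from $S_N$ until time $\eps$ and record the following quantities:
\begin{itemize}
\item $m_i$, the number of new neighbours of $h_i$;
\item $K_a$, the number of original branches which have gained exactly one vertex, by move $a$;
\item $L$, the number of original branches which have gained at least two vertices, plus the number of new branches at the hubs which are no longer single leaves.
\end{itemize}
Each $K_a$ is binomial with $N$ trials and success probability $\eps\rho_a+O(\eps^2)$. Hence
\begin{equation}\label{eq:K}
\E|K_a-K_a^*|\le C\big(\sqrt{\eps N}+\eps^2N+1\big)\le CN^{3/10}.
\end{equation}

When $h_i$ has gained $j$ neighbours, its birth rate lies between $(2N)^\alpha$ and $(2N)^\alpha+2+j$. Gronwall's lemma gives $\E m_i\le C\eps N^\alpha$. Thus $m_i-\eps(2N)^\alpha$ is the sum of a centred martingale term of variance at most $C\eps N^\alpha$ and a nonnegative drift term of mean at most $C(\eps+\eps^2N^\alpha)$. Using also $y-\lfloor y\rfloor\le\sqrt y$, we get
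\begin{equation}\label{eq:m}
N^{-\alpha/2}\,\E|m_i-m_i^*|\le C\big(\sqrt\eps+\eps^2N^{\alpha/2}\big)\le CN^{-1/5}.
\end{equation}

A branch with at most three vertices gains at least $j\le3$ vertices within time $\eps$ with probability $O(\eps^j)$. Consequently
\begin{equation}\label{eq:L}
\E L\le C\eps^2N=CN^{1/5}.
\end{equation}
Let $\mathcal E$ be the event that $L+\sum_aK_a\le N/2$ and that no branch at a hub, original or new, has gained more than two vertices since its creation. The same estimate and Markov's inequality give $\P(\mathcal E^c)\le C(\eps+\eps^3N)\le CN^{-1/5}$.

On $\mathcal E$ we pass from $X^{S_N}_\eps$ to $S'_N$ in three stages. First, undo the growth in the $L$ exceptional branches, one branch at a time. This leaves $S(K,m)$. Second, change the coordinates of $K$ one unit at a time until $K^*$ is reached, performing all decreases before the increases. In every step of these two stages, the hub concerned has, in the smaller tree, at least $N/2$ branches isomorphic to the one being modified. So Proposition~\ref{prop:hide}(ii) applies. Third, add or remove leaves at the hubs until $m^*$ is reached, using Proposition~\ref{prop:hide}(i). By the triangle inequality, on $\mathcal E$,
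$$\delta_{\alpha_0}\big(X^{S_N}_\eps,S_N'\big)\le CN^{-1/2}\Big(L+\sum_a|K_a-K_a^*|\Big)+CN^{-\alpha_0/2}\sum_i|m_i-m_i^*| .$$
Taking expectations and using \eqref{eq:K}--\eqref{eq:L} and Lemma~\ref{lem:compare}, we conclude that
$$\delta_{\alpha_0}(S_N,S_N')\le CN^{-1/5}.$$

\subsection{The other exponents}

Now let $|\alpha-\alpha_0|\ge\eta$, and compute all weights with the exponent $\alpha$. The error terms below are uniform in $\alpha$. Put
$$H=\frac{\varphi(2N+1)}N\in[0,8],\qquad w_i=i+\varphi(i)+H .$$
In $S_N$ we have $\Phi(A_i)=Nw_i+O(1)$. In passing to $S'_N$, the leaves added to $h_i$ contribute $O(\eps N^{\alpha_0})=o(\eps N)$. The total weight gained by the arm $A_i$ is therefore
$$\eps N\big(iJ(1)+i^{\alpha_0}J(i)\big)+o(\eps N)=\lambda\eps N\,w_i\,r_i+o(\eps N),
\qquad\text{where}\quad r_i=\frac{i+\varphi(i)\,i^{\alpha_0-\alpha}}{i+\varphi(i)+H}.$$
The point of using three arms is that they cannot all have the same relative gain.

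\begin{lemma}\label{lem:rates}
There is $c>0$ such that $\max_ir_i-\min_ir_i\ge c$ for all large $N$ and all $\alpha\in[0,1]$ with $|\alpha-\alpha_0|\ge\eta$.
\end{lemma}

\begin{proof}
Suppose not. Then there is a sequence $N\to\infty$, with corresponding exponents, along which $\alpha$, $H$, $\varphi(2)$ and $\varphi(3)$ converge and the three $r_i$ have a common limit $r$. Denote the limits by $\alpha_*\ne\alpha_0$, $H_*$ and $\varphi_*(i)\ge1$, with $\varphi_*(1)=1$. Then
$$i+\varphi_*(i)\,i^{\alpha_0-\alpha_*}=r\,\big(i+\varphi_*(i)+H_*\big),\qquad i=1,2,3 .$$
If $\alpha_*<1$, then $H_*=0$ by \eqref{eq:J}. The equation for $i=1$ gives $r=1$, and that for $i=2$ gives $\alpha_*=\alpha_0$, a contradiction.

If $\alpha_*=1$, then $\varphi_*(i)=i$ by Lemma~\ref{lem:weights}, and the equations read $i+i^{\alpha_0}=r(2i+H_*)$. So $i\mapsto i^{\alpha_0}$ is affine on $\{1,2,3\}$. This contradicts strict concavity, since $0<\alpha_0<1$.
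\end{proof}

Let $p_i$ and $p_i'$ be the relative weights of the $i$-th arm in $S_N$ and in $S_N'$, and set $\bar r=\sum_ip_ir_i$. Then
$$p_i'-p_i=\lambda\eps\,p_i(r_i-\bar r)+o(\eps).$$
The $p_i$ are bounded away from $0$, and $\sum_ip_i(r_i-\bar r)=0$. Lemma~\ref{lem:rates} therefore implies that
$$\max\big(|p'_1-p_1|,\ |p_2'-p_2|\big)\ge c'\eps$$
for some $c'>0$.

The profile of $S_N$ consists of $p_1,p_2,1-p_2,1-p_1$ and of points within $O(1/N)$ of $\{0,1\}$. The same holds for $S'_N$ with $p_1',p_2'$. Since $2\le w_1\le w_2-1\le w_3-2\le20$, the numbers $0,p_1,p_2,1/2$ are separated by gaps bounded below, whereas $p_i'-p_i=O(\eps)$. Hence
$$\dH\big(\Pi_\alpha(S_N),\Pi_\alpha(S'_N)\big)\ge c'\eps$$
for large $N$. Proposition~\ref{prop:profile} now gives
$$\delta_\alpha(S_N,S'_N)\ge1-\frac{C}{N\eps^2}=1-CN^{-1/5},$$
which completes the proof of Theorem~\ref{thm:notch}.\qed

\section{The transition for stars}\label{sec:stars}

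We now prove Theorem~\ref{thm:stars}. Write $N'=N+\lfloor N^{\gamma/2}\rfloor$. Proposition~\ref{prop:hide}(i) gives
$$\delta_\alpha(\St_N,\St_{N'})\le CN^{(\gamma-\alpha)/2},$$
which settles the case $\alpha>\gamma$.

Assume from now on that $\alpha<\gamma$. We estimate the initial degree of the centre by counting its branches that are not too light. We start the process from $\St_d$ with $d\in\{N,N'\}$, and ``with high probability'' refers to $N\to\infty$.

\subsection{Counting heavy branches}

Let $\xi$ be the limit of $e^{-\lambda t}Y_v(t)$ for a leaf $v$ of the seed. Then $\E\xi=1$ and $\E\xi^2\le6$, so $\P(\xi\ge1/2)\ge1/24$ by the Paley--Zygmund inequality. The vertex $v$ has children at rate at least $1$, and each child has its own independent copy of $\xi$. If this copy is at least $1/2$ for some child born before time $t$, then $\xi\ge e^{-\lambda t}/2$. Therefore
\begin{equation}\label{eq:small}
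\P\big(\xi<e^{-\lambda t}/2\big)\le e^{-t/24}.
\end{equation}
In particular $\xi>0$ almost surely. Set $x=N^{-100}$. Taking $t=48\log N$ in \eqref{eq:small} shows that, with high probability, all $d$ original branches have limiting normalized weight at least $2x$.

Let $\tau_1<\tau_2<\cdots$ be the birth times of the new neighbours of the centre. Their branches have limiting normalized weights $e^{-\lambda\tau_j}\xi_j$, where the $\xi_j$ are i.i.d.\ copies of $\xi$, independent of $(\tau_j)$. Put
$$\zeta_j=\lambda^{-1}\log\xi_j,\qquad F(s)=\#\{j\ge1:\tau_j-\zeta_j\le s\},\qquad s_0=\lambda^{-1}\log(1/x).$$

A tree $T$ has at most one vertex all of whose branches have weight less than $\Phi(T)/2$. Let $\kappa(T)$ be the number of branches at this vertex whose relative weight is at least $x/\Phi(\St_N)$. If there is no such vertex, set $\kappa(T)=0$.

By Lemma~\ref{lem:mart}, with high probability the following hold:
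\begin{itemize}
\item $\lim_te^{-\lambda t}\Phi(X_t)=\Phi(\St_N)\big(1+O(N^{-1/2}\log N)\big)$, where we use that $\Phi(\St_{N'})-\Phi(\St_N)\le5\sqrt N$;
\item no branch at the centre ever has normalized weight above $N^{2/3}$.
\end{itemize}
So the distinguished vertex is eventually the centre of the star. Moreover, by \eqref{eq:new}, only finitely many branches ever have normalized weight above $x/2$. With $b_0=N^{-1/2}\log^2N$, it follows that with high probability, for all large $n$,
\begin{equation}\label{eq:kappa}
d+F(s_0-b_0)\le\kappa\big(T_n^{\St_d}\big)\le d+F(s_0+b_0).
\end{equation}

\subsection{Concentration of the count}

Set
$$\ell=\lceil N^\alpha\log^6N\rceil,\qquad b=N^{-\alpha/2}\log^4N,\qquad t_j=\E\tau_j=\sum_{i=0}^{j-1}(d+i)^{-\alpha}.$$
For large $N$ we have $\ell\le N$ and $b_0\le b$. The increments of $(\tau_j)$ are independent, with variances at most $N^{-2\alpha}$. By Kolmogorov's inequality, $\max_{j\le\ell}|\tau_j-t_j|\le b$ with high probability. On this event $\tau_\ell\ge\frac14\log^6N$, and \eqref{eq:rep} gives
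$$\E\Big[\sum_{j>\ell}e^{-\lambda\tau_j}\xi_j\ \Big|\ \tau_1,\dots,\tau_\ell\Big]=e^{-\lambda\tau_\ell}\varphi(d+\ell)=o(x).$$
So with high probability no index $j>\ell$ contributes to $F(s_0+b_0)$. Consequently both $F(s_0\pm b_0)$ lie between $\widetilde F(s_0-2b)$ and $\widetilde F(s_0+2b)$, where
$$\widetilde F(s)=\#\{j\le\ell:\ t_j-\zeta_j\le s\}.$$

The variable $\widetilde F(s)$ is a sum of $\ell$ independent indicators, so its variance is at most $\ell$. Its mean is
$$\mu_d(s)=\E\,\#\{j\le\ell:\ t_j\le s+\zeta_1\}.$$
Consecutive $t_j$ with $j\le\ell$ are at least $(3N)^{-\alpha}$ apart, so $|\mu_d(s_0\pm2b)-\mu_d(s_0)|\le1+2b(3N)^\alpha$. Chebyshev's inequality and \eqref{eq:kappa} show that with high probability, for all large $n$,
$$\big|\kappa\big(T_n^{\St_d}\big)-d-\mu_d(s_0)\big|\le CN^{\alpha/2}\log^4N .$$

Each $t_j$ is nonincreasing in $d$, so $\mu_{N'}(s_0)\ge\mu_N(s_0)$. Since $N'-N$ is much larger than $N^{\alpha/2}\log^4N$, the set
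$$\big\{T:\ \kappa(T)\ge\tfrac12(N+N')+\mu_N(s_0)\big\}$$
eventually contains $T_n^{\St_{N'}}$ with high probability, and eventually excludes $T_n^{\St_N}$ with high probability. Letting $n\to\infty$ and then $N\to\infty$ proves Theorem~\ref{thm:stars}.\qed

\section{Comments and open questions}

\subsection{Sharpness of the profile criterion}

Proposition~\ref{prop:profile} shows that $\delta_\alpha\to1$ whenever two seeds of size at least $k$ have profiles at distance much larger than $k^{-1/2}$. This scale cannot be lowered. Indeed, start from $S_N$ and attach a new leaf to each of $\lfloor c\sqrt N\rfloor$ leaves at $h_1$. The profile moves by an amount of order $c/\sqrt N$, while Proposition~\ref{prop:hide}(ii) bounds the distance between the two seeds by $Cc$. The criterion is only a sufficient condition: the stars in Theorem~\ref{thm:stars} have profiles within $O(1/N)$ of each other.

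\subsection{Regularity in the exponent}

For fixed seeds, $\alpha\mapsto\delta_\alpha(S,S')$ is a decreasing limit of continuous functions, and hence is upper semicontinuous. Theorem~\ref{thm:notch} rules out any modulus of continuity that is uniform over pairs of seeds. Our methods do not decide whether each individual function is continuous.

\begin{open}
Is $\alpha\mapsto\delta_\alpha(S,S')$ continuous on $[0,1]$ for every pair of seeds?
\end{open}

The construction in Section~\ref{sec:notch} imitates one growth rule, and so produces a single dip.

\begin{open}
Given $\alpha_1<\alpha_2<\alpha_3$ in $[0,1]$, are there seeds whose distance is arbitrarily close to $0$ at $\alpha_1$ and $\alpha_3$, and arbitrarily close to $1$ at $\alpha_2$?
\end{open}

\end{document}
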